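\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gravity of the gauge field in the Randall-Sundrum two D-brane model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Randall-Sundrum model with two D-branes, the Maxwell stress tensor is known to
drop out of the Einstein equation on the branes. We derive the covariant effective action
at the order where the gauge field first appears, keeping the radion, the axion and all
components of the bulk three-forms. The field strength on the brane turns out to be an
unconstrained antisymmetric tensor with the Avdeev-Chizhov kinetic term and a non-negative
quartic potential. Maxwell fields form a subspace of its linear modes, on which the source
of the massless graviton vanishes at every wavelength. General modes do gravitate, and
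their mass can have either sign. We also construct exact wave solutions of the five
dimensional equations with the full Born-Infeld junction conditions, which confirm the
effective Einstein equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A D-brane carries a gauge field and is charged under the bulk form fields. When the walls
of the Randall-Sundrum model \cite{RS} are replaced by D-branes, the gauge field therefore
excites the bulk. If the tension equals the charge, the stress of the excited bulk fields
cancels the Maxwell stress tensor in the gravitational equation on the brane
\cite{SKOT,OSKH}. Shiromizu, Himemoto and Takahashi \cite{SHT} established this for two
branes, where no integration constant is left undetermined. They assumed that the
three-forms have no components along the branes. At first order in the long wave
approximation they then found a constant radion, the Maxwell equations, and
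\begin{equation}
(1-a_0^2)\,G_{\mu\nu}(h)=0, \label{old}
\end{equation}
where $h_{\mu\nu}$ is the metric of the positive tension brane and $a_0$ is the warp factor
at the other brane.

Several extensions followed. Ref.~\cite{STHY} dropped the assumption on the three-forms,
recovered the radion, and noticed in a zero mode truncation a residual source quadratic in
the derivatives of the gauge field. It did not obtain a closed equation for the gauge
field, so the effect of this source remained open. The cancellation also persists without
$Z_2$ symmetry \cite{TS}. If the tension differs from the charge, a coupling proportional
to the cosmological constant appears \cite{SKT,ISTF}. In Ref.~\cite{ISTF} a term with two
derivatives of the Maxwell stress tensor was also computed, again under the assumption of
Ref.~\cite{SHT}. More recently, the backreaction of electromagnetic waves through a bulk
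two-form has been studied in the different setting of the dark bubble model \cite{DPV}.

In this paper we determine the dynamics and the gravity of the gauge field in the model of
Ref.~\cite{SHT}, with no assumption on the three-forms. We obtain the covariant effective
action, non-linear in the metric and the radion, with all the gauge field terms of second
order in the long wave approximation. Its kinetic term is the \emph{square} of the Maxwell
equations. This explains Eq.~(\ref{old}): Maxwell fields solve the linearised theory but
carry no energy. They are only a part of the massless spectrum, however, and the general
massless excitation has a gravitational mass which may be positive or negative. We establish
these two facts at all wavelengths, and we test the effective Einstein equation against
exact solutions.

Sec.~\ref{sec:model} introduces the model and rewrites its action exactly as a sum of squares
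and a remainder. The effective theory is derived in Sec.~\ref{sec:long}.
Sec.~\ref{sec:beyond} contains the results which do not rely on the long wave approximation,
and Sec.~\ref{sec:summary} discusses their implications and limits.

\section{Model}
\label{sec:model}

\subsection{The action}

We use the toy model of Ref.~\cite{SHT},
\begin{align}
S={}&\frac{1}{2\kappa^2}\int d^5x\sqrt{-G}\Bigl[{}^{(5)}R-2\Lambda-\frac12|H|^2
-\frac12(\nabla\chi)^2-\frac12|\tilde F|^2-\frac12|\tilde G|^2\Bigr]\nonumber\\
&+\sum_\pm\gamma_{(\pm)}\int_{D_\pm} d^4x\Bigl[\sqrt{-\det(g+\cF)}
+\sqrt{-g}\,\epsilon^{\mu\nu\rho\sigma}\Bigl(\frac14\cF_{\mu\nu}C_{\rho\sigma}
+\frac{\chi}{8}\cF_{\mu\nu}\cF_{\rho\sigma}+\frac1{24}D_{\mu\nu\rho\sigma}\Bigr)\Bigr].
\label{action}
\end{align}
Here $H=dB$, $F=dC$, $\tilde F=F+\chi H$ and $\tilde G=dD+C\wedge H$. On each brane, $\cF$ is
the gauge invariant sum of $B$ and the rescaled $U(1)$ field strength. We impose $Z_2$
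symmetry and the Randall-Sundrum tuning
\begin{equation}
m:=-\kappa^2\gamma_{(+)}=\kappa^2\gamma_{(-)}=\frac6\ell,\qquad 2\Lambda=-\frac56m^2 .
\end{equation}
The metric is written as
\begin{equation}
ds^2=N^2(y,x)\,dy^2+g_{\mu\nu}(y,x)\,dx^\mu dx^\nu ,
\end{equation}
with $D_+$ at $y=0$ and $D_-$ at $y=y_0$. The extrinsic curvature is
$K_{\mu\nu}=\partial_yg_{\mu\nu}/2N$. A subscript $n$ denotes contraction with
$N^{-1}\partial_y$, so that $H_n$ and $\tilde F_n$ are two-forms and
$\chi_n=N^{-1}\partial_y\chi$.

From now on $d$, the covariant derivative $D_\mu$ and the curvature refer to the slices
$y=$ const. For $k$-forms, $\ip{A}{A'}$ is the full contraction divided by $k!$, and
$|A|^2=\ip{A}{A}$. A dot denotes contraction with the first index of a form. For two-forms
we put $*A_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}A^{\alpha\beta}$, so that $**=-1$, and
\begin{equation}
T_{\mu\nu}(A,A')=A_{\alpha(\mu}A'^{\alpha}{}_{\nu)}-\frac12g_{\mu\nu}\ip{A}{A'} .
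\end{equation}
Then $T(A):=T(A,A)$ is the Maxwell stress tensor, $T(*A,*A')=T(A,A')$ and $T(A,*A)=0$.
Under a change of the metric,
\begin{equation}
\delta\bigl(\sqrt{-g}\ip{A}{A'}\bigr)=\sqrt{-g}\,T_{\mu\nu}(A,A')\,\delta g^{\mu\nu},\qquad
\delta\bigl(\sqrt{-g}\ip{A}{*A'}\bigr)=0. \label{metvar}
\end{equation}

For a two-form $b$ we have $\sqrt{-\det(g+b)}=\sqrt{-g}\,\Delta$, where
\begin{equation}
\Delta=\sqrt{1+s-p^2/4},\qquad s=|b|^2,\qquad p=\ip{b}{*b}.
\end{equation}
We call $b$ null if $s=p=0$. We define $\Theta^{\mu\nu}$ and $P_{\mu\nu}$ by
\begin{equation}
\delta(\sqrt{-g}\,\Delta)=\sqrt{-g}\Bigl(\frac12\Theta^{\mu\nu}\delta g_{\mu\nu}
+\ip{P}{\delta b}\Bigr). \label{BIvar}
\end{equation}
For weak fields $\Theta_{\mu\nu}=g_{\mu\nu}-T_{\mu\nu}(b)+O(b^4)$ and $P=b+O(b^3)$. For null
fields the corrections vanish identically.

\subsection{Basic equations}

The equation and the junction conditions for the five-form give
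$\tilde G_{n\mu\nu\rho\sigma}=m\epsilon_{\mu\nu\rho\sigma}$. Its stress tensor shifts $\Lambda$
to $\Lambda+m^2/4=-6/\ell^2$. The other matter equations are
\begin{gather}
\nabla_M\tilde F^{MKL}=\frac1{3!}\tilde G^{KLPQR}H_{PQR},\qquad
\nabla_M(H+\chi\tilde F)^{MKL}=-\frac1{3!}\tilde G^{KLPQR}F_{PQR},\label{forms}\\
\nabla^2\chi=\frac1{3!}H_{MKL}\tilde F^{MKL}.\label{axion}
\end{gather}
The junction conditions take the same form on both branes,
\begin{equation}
K_{\mu\nu}-g_{\mu\nu}K=\frac m2\Theta_{\mu\nu}(\cF),\qquad H_n=mP(\cF),\qquad
\tilde F_n=m*\!\cF,\qquad \chi_n=\frac m2p(\cF). \label{junction}
\end{equation}
These are the conditions of Ref.~\cite{SHT} with the Born-Infeld action left unexpanded.

Let us define two-forms $b$ and $c$ throughout the bulk by
\begin{equation}
\tilde F_n=m*\!b,\qquad H_n=-m*\!c .
\end{equation}
On the branes $b=\cF$ and $c=*P(\cF)$. The $(y\mu)$ components of Eqs.~(\ref{forms}) fix the
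parts of the three-forms along the slices,
\begin{equation}
H_\parallel=db,\qquad \tilde F_\parallel=dc-d\chi\wedge b, \label{constraint}
\end{equation}
and we abbreviate $|Y|^2:=|H_\parallel|^2+|\tilde F_\parallel|^2$. The assumption of
Ref.~\cite{SHT} is $H_\parallel=\tilde F_\parallel=0$, which turns Eqs.~(\ref{constraint})
into the Maxwell equations at linear order. Without it they put no restriction on $\cF$.
The $(\mu\nu)$ components of Eqs.~(\ref{forms}) become
\begin{align}
m*\!\partial_yb+D\cdot(N\tilde F_\parallel)&=Nm^2c,\label{evob}\\
-m*\!\partial_yc+m\,\partial_y\chi*\!b+D\cdot(NH_\parallel)+ND\chi\cdot\tilde F_\parallel
&=Nm^2b.\label{evoc}
\end{align}
They say that $\partial_yb-NH_n$ and $\partial_y(c-\chi b)-NF_n$ are exact forms on each
slice. The Bianchi identities for $H$ and $F$ therefore hold automatically.

The whole system follows from a first order action of the type familiar for self-dual
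massive forms \cite{TPN,AF},
\begin{align}
\kappa^2S={}&\int_0^{y_0}\!dy\int d^4x\sqrt{-g}\,\Bigl\{m\ip{c}{*\partial_yb}
+\frac m2p\,\partial_y\chi+N\Bigl[K^2-K^\mu_\nu K^\nu_\mu+\frac{m^2}3-\frac12\chi_n^2
-\frac{m^2}2\bigl(|b|^2+|c|^2\bigr)\nonumber\\
&\qquad+R-\frac12(D\chi)^2-\frac12|Y|^2\Bigr]\Bigr\}
+m\Bigl[\int d^4x\sqrt{-g}\,\Delta(b)\Bigr]_{y=0}^{y=y_0}.\label{first}
\end{align}
Indeed, varying $c$ and $b$ gives Eqs.~(\ref{evob}) and (\ref{evoc}). Varying $\chi$ and
using Eq.~(\ref{evob}) gives
$\nabla^2\chi=m^2\ip{b}{c}+\ip{H_\parallel}{\tilde F_\parallel}$, which is Eq.~(\ref{axion}).
The first two terms do not depend on the metric, and
\begin{equation}
-m^2(|b|^2+|c|^2)=|H_n|^2+|\tilde F_n|^2,\qquad
m^2[T(b)+T(c)]=T(H_n)+T(\tilde F_n).
\end{equation}
Hence varying $N$ and $g_{\mu\nu}$ gives the $(yy)$ and $(\mu\nu)$ Einstein equations of
Eq.~(\ref{action}). The boundary terms of the variations give Eqs.~(\ref{junction}), with
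$\cF$ defined as the boundary value of $b$.

The remaining equations follow from symmetries of Eq.~(\ref{action}). A variation of
$G_{y\mu}$ can be undone by a diffeomorphism $x^\mu\to x^\mu+\xi^\mu(y,x)$, and a variation of
a $U(1)$ potential by a gauge transformation of $B$. Thus the momentum constraint and the
equations for the $U(1)$ potentials are consequences of the equations already listed.

\subsection{Completing the square}

We now write the boundary term in Eq.~(\ref{first}) as the integral of its $y$-derivative.
By Eq.~(\ref{BIvar}) this adds $mN\Theta^{\mu\nu}K_{\mu\nu}+m\ip{P}{\partial_yb}$ inside the
braces. This step is suggested by the work of Sato and Tsuchiya \cite{ST}, who related the
D-brane action to the Hamilton-Jacobi equation of type IIB supergravity. We introduce
\begin{equation}
k_{\mu\nu}=K_{\mu\nu}-\frac m2\Bigl(\Theta_{\mu\nu}-\frac13g_{\mu\nu}\Theta\Bigr),\qquad
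Z=P+*c,\qquad X=\chi_n-\frac m2p .
\end{equation}
The junction conditions say that $k_{\mu\nu}$, $Z$ and $X$ vanish on the branes. Using
$|c|^2=-|Z-P|^2$ we obtain $S=S_{\rm I}+S_{\rm II}$, with no boundary term, where
\begin{align}
\kappa^2S_{\rm I}&=\int dy\,d^4x\sqrt{-g}\,\Bigl\{m\ip{Z}{\partial_yb-NmP}
+N\Bigl[k^2-k^\mu_\nu k^\nu_\mu+\frac{m^2}2|Z|^2-\frac12X^2\Bigr]\Bigr\},\label{SI}\\
\kappa^2S_{\rm II}&=\int dy\,d^4x\,N\sqrt{-g}\,{\cal L},\qquad
{\cal L}=R-\frac12(D\chi)^2-\frac12|Y|^2-V(b),\label{SII}
\end{align}
and
\begin{equation}
-\frac{V}{m^2}=\Bigl(\frac14\Theta^\mu_\nu\Theta^\nu_\mu-\frac1{12}\Theta^2+\frac13\Bigr)
+\frac12\bigl(|P|^2-s\bigr)+\frac{p^2}8 .\label{Vdef}
\end{equation}

To evaluate $V$, choose a frame in which the electric and magnetic parts ${\cal E}$ and
${\cal B}$ of $b$ are parallel. The null case follows by continuity. With $x_1={\cal B}^2$
and $x_2=-{\cal E}^2$ we have $\Delta^2=(1+x_1)(1+x_2)$, $s=x_1+x_2$ and
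$s^2+p^2=(x_1-x_2)^2$. The eigenvalues of $\Theta^\mu_\nu$ are $r,r,1/r,1/r$ with
$r^2=(1+x_2)/(1+x_1)$, and $|P|^2=x_1r^2+x_2/r^2$. The first two terms of Eq.~(\ref{Vdef})
are then $(s^2+p^2)/6\Delta^2$ and $-(s^2+p^2)/2\Delta^2$, so that
\begin{equation}
V=m^2\Bigl[\frac{s^2+p^2}{3\Delta^2}-\frac{p^2}8\Bigr]
=\frac{m^2}{24\Delta^2}\Bigl[5(s^2+p^2)+3\Bigl(s-\frac{p^2}2\Bigr)^2\Bigr]
=\frac{3}{2\ell^2}(8s^2+5p^2)+O(b^6).\label{V}
\end{equation}
Thus $V\ge0$, with equality only for null fields. The absence of a quadratic term in $V$ is
the cancellation behind Eq.~(\ref{old}).

On a brane, the variation of $S_{\rm I}$ with respect to $N$ vanishes by the junction
conditions. The Hamiltonian constraint there is therefore ${\cal L}=0$, that is,
\begin{equation}
R=\frac12(D\chi)^2+\frac12|Y|^2+V(\cF).\label{exactR}
\end{equation}
No approximation has been made so far. If $H_\parallel=\tilde F_\parallel=0$ and $\chi$ is
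constant along the brane, Eq.~(\ref{exactR}) shows that the brane cannot be exactly Ricci
flat unless $\cF$ is null.

\section{Long-wave approximation}
\label{sec:long}

We expand in $\epsilon=(\ell/L)^2$, where $L$ is the scale of variation along the branes
\cite{GE}, and in the amplitude $f$ of $\cF$, keeping the brane separation finite. The
counting of Ref.~\cite{SHT} is $f^2\sim\epsilon$.

\subsection{Lowest order}

Every term of $S_{\rm II}$ has two $x$-derivatives or is at least quartic in $b$, so we start
from $S_{\rm I}$. Its constraint determines the trace of $k_{\mu\nu}$ in terms of the
traceless part, $Z$ and $X$. These quantities obey first order differential equations in $y$
which admit the zero solution, and they vanish at $y=0$. Hence they vanish everywhere, and
\begin{equation}
k_{\mu\nu}=0,\qquad Z=0,\qquad X=0,\qquad \partial_yb=NmP.\label{flow}
\end{equation}
The junction conditions on $D_-$ then hold automatically. Since $S_{\rm I}$ is quadratic in
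quantities which vanish by Eqs.~(\ref{flow}), it is stationary on every solution of them.

Let $\delta$ denote the change from $y$ to $y+dy$, and put $\sigma(x)=Ndy/\ell$. To the order
needed, Eqs.~(\ref{flow}) read
\begin{equation}
\delta g_{\mu\nu}=-2\sigma\bigl(g_{\mu\nu}+3T_{\mu\nu}(b)\bigr),\qquad
\delta b=6\sigma b,\qquad \delta\chi=3\sigma p,\qquad c=*b.\label{step}
\end{equation}
With $a=\exp(-\int_0^yNdy/\ell)$, the solution is
\begin{equation}
g_{\mu\nu}=a^2\Bigl[h_{\mu\nu}-\frac38(a^{-16}-1)T_{\mu\nu}(\cF)\Bigr],\qquad
b=a^{-6}\cF,\qquad \chi=\chi_++\frac3{16}(a^{-16}-1)\,p(\cF).\label{profile}
\end{equation}
The profiles of $g_{\mu\nu}$ and $b$ are those of Refs.~\cite{OSKH,SHT}. The data
$h_{\mu\nu}$, $\cF_{\mu\nu}$, $\chi_+$ on $D_+$ and the radion $a_0=a(y_0,x)$ are arbitrary
functions of $x$ at this stage.

\subsection{Effective action}

The equations for these functions arise as solvability conditions at the next order. Write a
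solution as $\Phi_*+\Phi_1$, where $\Phi_*$ belongs to the family (\ref{flow}) and the
correction $\Phi_1$ is driven by $S_{\rm II}$. Since the action is even in $(b,c)$, the
corrections to $g_{\mu\nu}$ and $\chi$ are $O(\epsilon+f^4)$, and those to $b$ and $c$ are
$O(\epsilon f+f^3)$. Let $\xi$ be any variation tangent to the family. The first variation
$S_{\rm I}'$ vanishes on the whole family, so $S_{\rm I}''[\Phi_*]\xi=0$. Therefore
\begin{equation}
0=S'[\Phi_*+\Phi_1]\,\xi=S_{\rm II}'[\Phi_*]\,\xi+(\text{terms of second order in }S_{\rm II}).
\end{equation}
The effective action is thus $S_{\rm II}[\Phi_*]$, and it determines all terms of orders
$\epsilon$, $\epsilon f^2$ and $f^4$. The omitted terms which involve $\cF$ are of orders
$\epsilon^2f^2$, $\epsilon f^4$ and $f^6$, all of which are $O(\epsilon^3)$ when
$f^2\sim\epsilon$. We also omit the four-derivative terms which do not involve $\cF$.

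The $y$-integral in $S_{\rm II}$ can be done for arbitrary $N(y,x)$, because the integrand is
a total derivative, as in the Hamilton-Jacobi approach to holography \cite{dBVV}. To see this
we need the identities
\begin{equation}
\ip{d\sigma\wedge b}{db}+\ip{d\sigma\wedge*b}{d*\!b}=-D^\mu\sigma\,D^\nu T_{\mu\nu},\qquad
\ip{d\sigma\wedge*b}{d\chi\wedge b}=\frac p2D^\mu\sigma D_\mu\chi,\label{ids}
\end{equation}
where $T_{\mu\nu}=T_{\mu\nu}(b)$. They follow from
$D^\nu T_{\mu\nu}=b_{\mu\alpha}D_\nu b^{\nu\alpha}+{*b}_{\mu\alpha}D_\nu{*b}^{\nu\alpha}$ and
${*b}_{\mu\alpha}b_\nu{}^\alpha=\frac12pg_{\mu\nu}$. We also use that, under
$\delta g_{\mu\nu}=-2\sigma g_{\mu\nu}$,
\begin{equation}
\delta R_{\mu\nu}=2D_\mu D_\nu\sigma+g_{\mu\nu}D^2\sigma,\qquad
\delta(D^2\chi)=2\sigma D^2\chi-2D^\mu\sigma D_\mu\chi .
\end{equation}
Let ${\cal O}\to{\cal O}'$ mean that
$\delta\int\!\sqrt{-g}\,{\cal O}=\int\!\sqrt{-g}\,\sigma{\cal O}'$ under Eqs.~(\ref{step}),
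to the order retained. With $\chi_\mu=D_\mu\chi$, integration by parts gives
\begin{align}
R&\to-2R+6R^{\mu\nu}T_{\mu\nu},\nonumber\\
(D\chi)^2&\to-2(D\chi)^2+6T^{\mu\nu}\chi_\mu\chi_\nu-6pD^2\chi,\nonumber\\
|Y|^2&\to14|Y|^2+12D^\mu D^\nu T_{\mu\nu}+6D^\mu(p\chi_\mu),\nonumber\\
R^{\mu\nu}T_{\mu\nu}&\to14R^{\mu\nu}T_{\mu\nu}+2D^\mu D^\nu T_{\mu\nu},\nonumber\\
pD^2\chi&\to14pD^2\chi+2D^\mu(p\chi_\mu),\nonumber\\
T^{\mu\nu}\chi_\mu\chi_\nu&\to14T^{\mu\nu}\chi_\mu\chi_\nu,\qquad V\to28V.\label{table}
\end{align}
Now define the local functional
\begin{align}
I[g,b,\chi]=\int d^4x\sqrt{-g}\,\Bigl\{R-\frac12(D\chi)^2
+\frac1{14}\Bigl[&\,|db|^2+|d*\!b-d\chi\wedge b|^2+\frac3{2\ell^2}(8s^2+5p^2)\nonumber\\
&-6\Bigl(R^{\mu\nu}-\frac12\chi^\mu\chi^\nu\Bigr)T_{\mu\nu}(b)-3pD^2\chi\Bigr]\Bigr\}.
\label{I}
\end{align}
When Eqs.~(\ref{table}) are inserted, the five structures $R^{\mu\nu}T_{\mu\nu}$,
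$D^\mu D^\nu T_{\mu\nu}$, $T^{\mu\nu}\chi_\mu\chi_\nu$, $pD^2\chi$ and $D^\mu(p\chi_\mu)$ all
cancel, leaving $\delta I=-2\int d^4x\sqrt{-g}\,\sigma{\cal L}$. Integrating from $D_+$ to
$D_-$, we arrive at our main result,
\begin{equation}
S_{\rm eff}=\frac{\ell}{2\kappa^2}\Bigl(I[h,\cF,\chi_+]-I[q,a_0^{-6}\cF,\chi_-]\Bigr),
\label{main}
\end{equation}
where $q_{\mu\nu}$ and $\chi_-$ are given by Eqs.~(\ref{profile}) at $a=a_0(x)$. The
independent variables are $h_{\mu\nu}$, $a_0$, $\chi_+$ and all six components of
$\cF_{\mu\nu}$.

For constant $\chi$ the kinetic term of the gauge field is proportional to
\begin{equation}
|d\cF|^2+|d*\!\cF|^2=-(D^\mu\cF_{\mu\nu})^2-(D^\mu{*\cF}_{\mu\nu})^2 .
\end{equation}
This is the kinetic term of the antisymmetric tensor of conformal supergravity \cite{FT},
which Avdeev and Chizhov studied as a matter field \cite{AC}. It is quadratic in the
expressions that the Maxwell equations set to zero. Those equations, which were encoded by a
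Lagrange multiplier in the single brane action of Ref.~\cite{OSKH}, are not imposed.

\subsection{Field equations on the brane}

In terms of the fields on $D_+$, Eq.~(\ref{main}) is
\begin{equation}
S_{\rm eff}=\frac\ell{\kappa^2}\int d^4x\sqrt{-h}\,\Bigl[\frac\Psi2R-3(Da_0)^2
-\frac\Psi4(D\chi_+)^2-\frac\alpha2\bigl(|d\cF|^2+|d*\!\cF|^2\bigr)
+\beta R^{\mu\nu}T_{\mu\nu}-\lambda V+\cdots\Bigr].\label{explicit}
\end{equation}
The dots stand for the terms of Eq.~(\ref{main}) in which $\cF$ multiplies a derivative of
$a_0$ or $\chi_+$, and
\begin{equation}
\Psi=1-a_0^2,\qquad \alpha=\frac{a_0^{-14}-1}{14},\qquad
\beta=\frac38\Bigl(\alpha-\frac\Psi2\Bigr),\qquad \lambda=\frac{a_0^{-28}-1}{28}.
\end{equation}
For $0<a_0<1$ we have $\alpha>\beta>0$ and $\lambda>0$. At order $\epsilon$ only the first
three terms remain. They reproduce the scalar-tensor theory of Ref.~\cite{STHY} when $\chi_+$
is constant, and Eq.~(\ref{old}) when $a_0$ is constant too.

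Let us write out the equations when the gauge field is the only source, with
$f^2\lesssim\epsilon$. Then $h_{\mu\nu}-\eta_{\mu\nu}$ and the variations of $a_0$ and $\chi_+$
are $O(f^2)$, and the dots do not affect the equations for $\cF$ and $h_{\mu\nu}$ at leading
order. On two-forms in flat space we define
\begin{equation}
L_1A=\partial\cdot dA,\qquad L_2A=d(\partial\cdot A),\qquad Q=L_1-L_2,\qquad J=i* .
\end{equation}
These operators satisfy
\begin{equation}
L_1+L_2=\Box,\quad L_1L_2=L_2L_1=0,\quad J^2=1,\quad JL_1J=L_2,\quad JQ=-QJ,\quad Q^2=\Box^2 .
\label{algebra}
\end{equation}
Varying $\cF$ gives $\alpha Q\cF=\lambda\,\partial V/\partial\cF$, that is,
\begin{equation}
\Box\cF_{\mu\nu}-2\partial_\mu\partial^\alpha\cF_{\alpha\nu}
+2\partial_\nu\partial^\alpha\cF_{\alpha\mu}
=\frac{6\lambda}{\alpha\ell^2}\bigl(8s\,\cF_{\mu\nu}+5p\,{*\cF}_{\mu\nu}\bigr).\label{Feq}
\end{equation}
The left-hand side vanishes for a Maxwell field. Since
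$\ip{\cF}{\partial V/\partial\cF}=4V$, a Maxwell field solves Eq.~(\ref{Feq}) if and only if
it is null.

For the variation of the metric we introduce the stress tensor of the tangential three-forms,
\begin{equation}
t_{\mu\nu}=\frac12\bigl(H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}
+\tilde F_{\mu\alpha\beta}\tilde F_\nu{}^{\alpha\beta}\bigr)-\frac12\eta_{\mu\nu}|Y|^2,
\label{t}
\end{equation}
here with $H_\parallel=d\cF$ and $\tilde F_\parallel=d*\!\cF$. By Eqs.~(\ref{metvar}),
\begin{equation}
\frac{\delta}{\delta h^{\mu\nu}}\int\!\sqrt{-h}\,|Y|^2=t_{\mu\nu}+2T_{\mu\nu}(\cF,L_2\cF),\qquad
\frac{\delta}{\delta h^{\mu\nu}}\int\!\sqrt{-h}\,V=\frac{24}{\ell^2}sT_{\mu\nu}
+\frac12\eta_{\mu\nu}V .
\end{equation}
The term with $L_2$ comes from the metric in $*\cF$. We write $2L_2=\Box-Q$ and use
Eq.~(\ref{Feq}), whereupon the terms in $sT_{\mu\nu}$ cancel. The Einstein equation on $D_+$ is
\begin{align}
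(1-a_0^2)G_{\mu\nu}(h)={}&(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\Psi
+\alpha\bigl[t_{\mu\nu}+T_{\mu\nu}(\cF,\Box\cF)\bigr]+\lambda V\eta_{\mu\nu}\nonumber\\
&-\beta\bigl[\Box T_{\mu\nu}-2\partial^\rho\partial_{(\mu}T_{\nu)\rho}
+\eta_{\mu\nu}\partial^\rho\partial^\sigma T_{\rho\sigma}\bigr].\label{einstein}
\end{align}
The radion is determined by the trace of this equation together with
$R=\frac12|Y|^2+V$, which is Eq.~(\ref{exactR}). The axion does not feed back at this order,
so the system is closed.

The term $t_{\mu\nu}$ corresponds to the residual source noticed in Ref.~\cite{STHY}, and the
coefficient $\beta$ agrees with that found in Ref.~\cite{ISTF}. The $00$ component of the
$\beta$ term is a spatial divergence, so it adds nothing to the mass of a localised
configuration. The mass comes from the $\alpha$ and $\lambda$ terms.

\section{Beyond the long-wave approximation}
\label{sec:beyond}

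\subsection{Modes of the form fields}

We return to the five dimensional equations and linearise about $N=1$,
$g_{\mu\nu}=a^2\eta_{\mu\nu}$, $a=e^{-y/\ell}$. Indices are now raised with $\eta^{\mu\nu}$.
For $W=b+ic$, Eqs.~(\ref{evob}), (\ref{evoc}) and the junction conditions become
\begin{equation}
\partial_yW=J\Bigl(m-\frac{L_1}{ma^2}\Bigr)W,\qquad JW=W\quad\text{at }y=0,\,y_0.\label{lin}
\end{equation}
By a mode of mass $M$ we mean a solution annihilated by some power of $\Box-M^2$. It is
essential to allow powers higher than the first.

Let $w=W(0,x)=\cF+i*\!\cF$. By Eqs.~(\ref{algebra}), the solution with this initial value is
$W=\phi_1(y,\Box)w+\phi_2(y,\Box)Qw$, where
\begin{equation}
\phi_1'=m\phi_1-\frac{\Box(\phi_1+\Box\phi_2)}{2ma^2},\qquad
\phi_2'=-m\phi_2+\frac{\phi_1+\Box\phi_2}{2ma^2},\qquad
\phi_1(0)=1,\quad\phi_2(0)=0.\label{phis}
\end{equation}
Both functions are entire in $\Box$. Since $JQw=-Qw$, the condition on $D_-$ is
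\begin{equation}
\phi_2(y_0,\Box)\,Q\cF=0.\label{master}
\end{equation}
This is the exact linear equation for the gauge field on $D_+$.

Consider first $M=0$. Eqs.~(\ref{phis}) give $\phi_2(y_0,0)=a_0^6\ell\alpha/2m\neq0$, so
$\phi_2(y_0,\Box)$ is invertible on these modes and Eq.~(\ref{master}) is equivalent to
$Q\cF=0$. Conversely $Q\cF=0$ implies $\Box^2\cF=0$. The massless modes are therefore exactly
\begin{equation}
Q\cF=0,\qquad b=a^{-6}\Bigl[\cF-\frac{\ell^2}{24}(a^{-2}-1)\Box\cF\Bigr],\qquad c=*b.
\label{massless}
\end{equation}
Thus the linear part of Eq.~(\ref{Feq}) holds for them at all wavelengths. Note that
$\Box\cF=2L_1\cF=2L_2\cF$ is both divergence free and closed, so it is a Maxwell field.

For $M\ne0$ the operator $Q$ is invertible, and we need $\phi_2(y_0,M^2)=0$. The function
$\psi=\phi_1+M^2\phi_2$ satisfies $\psi'-m\psi=-2mM^2\phi_2$, and hence
\begin{equation}
\psi''=(m^2-M^2a^{-2})\psi,\qquad \psi'=m\psi\quad\text{at }y=0,\,y_0 .
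\end{equation}
Integration by parts gives
\begin{equation}
\int_0^{y_0}|\psi'-m\psi|^2dy=M^2\int_0^{y_0}a^{-2}|\psi|^2dy,\label{positive}
\end{equation}
so $M^2$ is real and positive. As in Ref.~\cite{STHY}, $\psi$ is a Bessel function of order six
in $M\ell/a$. The above boundary conditions give the spectrum
\begin{equation}
J_7(M\ell)\,Y_7(M\ell/a_0)-Y_7(M\ell)\,J_7(M\ell/a_0)=0 .
\end{equation}
For $\Box w=M^2w$ we can write $W=\psi e+(\psi'/m)Je$, where $e=L_1w/M^2$ is divergence free
and $Je$ is closed.

\subsection{Coupling to the massless graviton}

At second order in its amplitude, a solution of Eq.~(\ref{lin}) perturbs the metric to
$g_{\mu\nu}=a^2(\eta_{\mu\nu}+\hat h_{\mu\nu})$ and $N=1+\hat N$. We vary Eq.~(\ref{first})
along the massless graviton, $\delta g_{\mu\nu}=a^2\delta h_{\mu\nu}(x)$. The purely
gravitational part of $\kappa^2S$ is $\int N\sqrt{-g}\,(R+k^2-k^\mu_\nu k^\nu_\mu)$ with
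$k^\mu_\nu=K^\mu_\nu+\delta^\mu_\nu/\ell$. Both $k^\mu_\nu$ and its variation vanish on the
background, so only $R$ contributes at linear order in the perturbation. The result is the
linearised Einstein equation
\begin{equation}
G^{\rm lin}_{\mu\nu}[\bar h]=\frac{\kappa^2}{\ell(1-a_0^2)}\,\tau_{\mu\nu},\qquad
\bar h_{\mu\nu}=\frac{\int_0^{y_0} a^2(\hat h_{\mu\nu}+\hat N\eta_{\mu\nu})\,dy}
{\int_0^{y_0} a^2dy},
\end{equation}
with the source
\begin{equation}
\kappa^2\tau_{\mu\nu}=\int_0^{y_0}dy\,\Bigl[a^{-2}t_{\mu\nu}+m^2T_{\mu\nu}(W,\bar W)\Bigr]
-m\Bigl[T_{\mu\nu}(b)\Bigr]_{y=0}^{y=y_0}.\label{tau}
\end{equation}
Here $t_{\mu\nu}$ is Eq.~(\ref{t}) built from $db$ and $dc$, and $T(W,\bar W)=T(b)+T(c)$. No
expansion in gradients is involved. The Bianchi identity makes $\tau_{\mu\nu}$ conserved, and
$E=\int\tau_{00}\,d^3x$ is the ADM mass of $\bar h_{\mu\nu}$.

For a massive mode, split $e=e_++e_-$ with $Je_\pm=\pm e_\pm$, and put
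$T_\pm=T(e_\pm,\bar e_\pm)$. The tensor $T(A,A')$ vanishes when $A$ and $A'$ have the same
duality, so
\begin{equation}
m^2T(W,\bar W)=(m\psi+\psi')^2T_++(m\psi-\psi')^2T_- .
\end{equation}
On the branes $T(b)=2\psi^2T_+$, so the last term of Eq.~(\ref{tau}) is
$-4mT_+\int\psi\psi'dy$. Using Eq.~(\ref{positive}) we find
\begin{equation}
\kappa^2\tau_{\mu\nu}=\Bigl(\int_0^{y_0}a^{-2}\psi^2dy\Bigr)
\bigl[t_{\mu\nu}(e)+M^2T_{\mu\nu}(e,\bar e)\bigr],
\end{equation}
where $t_{\mu\nu}(e)$ is built from the real and imaginary parts of $de$. This is the usual
stress tensor of a massive two-form, and its energy is positive.

For a massless mode we have $T(W,\bar W)=2T(b)$ and $\partial_yb=mb-\Box b/2ma^2$, so that
$m\,\partial_yT(b)=2m^2T(b)-a^{-2}T(b,\Box b)$. The terms without $x$-derivatives cancel in
Eq.~(\ref{tau}). Inserting Eq.~(\ref{massless}), we obtain
\begin{equation}
\frac{\kappa^2}{\ell}\tau_{\mu\nu}=\alpha\bigl[t_{\mu\nu}+T_{\mu\nu}(\cF,\Box\cF)\bigr]
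-\frac{\ell^2}{24}\Bigl(\frac{a_0^{-16}-1}{16}-\alpha\Bigr)T_{\mu\nu}(\Box\cF),\label{tau0}
\end{equation}
with $t_{\mu\nu}$ evaluated on $D_+$. The first term agrees with Eq.~(\ref{einstein}), and the
gradient expansion of $\tau_{\mu\nu}$ stops at the next term.

Eq.~(\ref{tau0}) has two consequences. First, $\tau_{\mu\nu}$ vanishes identically if $\cF$ is
a Maxwell field. At second order in the amplitude, Maxwell fields therefore decouple from the
massless graviton at every wavelength.

Second, let $A_{\mu\nu}$ be a non-zero source-free Maxwell field with smooth initial data of
compact support, and let $\xi$ be a real constant. Consider
\begin{equation}
\cF=x^0A+\xi\,\partial_0A.\label{dipole}
\end{equation}
We have $\Box\cF=-2\partial_0A$ and $L_2\cF=-\partial_0A$, so $Q\cF=0$. The term with $\xi$ is
a Maxwell field and changes neither $t_{\mu\nu}$ nor $\Box\cF$. Hence
\begin{equation}
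E(\xi)=E(0)-\frac{2\ell\alpha}{\kappa^2}\,\xi\int T_{00}(\partial_0A)\,d^3x .
\end{equation}
The integral is strictly positive, because a static source-free Maxwell field of compact
support is zero. Thus $E(\xi)$ takes both signs. Rescaling $A$ does not change the sign of $E$,
so there are localised excitations of arbitrarily small initial amplitude with positive mass,
and others with negative mass. They grow linearly in time relative to the Maxwell field $A$.
This is the behaviour of a dipole ghost, known for this kinetic term in four dimensions
\cite{FT}. Likewise, the vanishing energy of its transverse plane waves was observed in
Ref.~\cite{AC}.

\subsection{Exact solutions}

Finally we solve the full non-linear problem for waves, using the metric ansatz that Chamblin
and Gibbons applied to the vacuum braneworld \cite{CG}. We take $\chi=0$ and
\begin{equation}
ds^2=dy^2+a^2(y)\bigl(-2du\,dv+U\,du^2+d\zeta\,d\bar\zeta\bigr),\qquad
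b+ic=\omega\,du\wedge d\zeta ,
\end{equation}
where $a=e^{-y/\ell}$, $\zeta=x^1+ix^2$, and $U$ and $\omega$ do not depend on $v$. The
orientation is such that $J(du\wedge d\zeta)=du\wedge d\zeta$. We write
$\bar\partial=\partial/\partial\bar\zeta$ and $\nabla_\perp^2=\partial_1^2+\partial_2^2$.

Every form contains the factor $du$ and none contains $dv$, so all their scalar products
vanish. The equation and the junction condition for $\chi$ are then satisfied, and $P=b$ and
$\Theta_{\mu\nu}=g_{\mu\nu}-T_{\mu\nu}$ hold exactly. Moreover $U$ drops out of
Eqs.~(\ref{evob}) and (\ref{evoc}), which reduce exactly to Eq.~(\ref{lin}). Since
$Q(\omega_0\,du\wedge d\zeta)=-4\bar\partial^2\omega_0\,du\wedge d\bar\zeta$,
Eq.~(\ref{massless}) supplies the solutions
\begin{equation}
\omega=a^{-6}\Bigl[\omega_0-\frac{\ell^2}{24}(a^{-2}-1)\nabla_\perp^2\omega_0\Bigr],\qquad
\bar\partial^2\omega_0=0 .\label{omega}
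\end{equation}
The Maxwell equations would require the stronger condition $\bar\partial\omega_0=0$.

The only non-zero component of ${}^{(5)}R_{MN}+4G_{MN}/\ell^2$ is the $uu$ component,
$-\frac12[\nabla_\perp^2U+a^{-2}\partial_y(a^4\partial_yU)]$. The only component of the
three-form stress tensor is
$\kappa^2\,{}^{(5)}T_{uu}=m^2a^{-2}|\omega|^2+2a^{-4}|\bar\partial\omega|^2$. The remaining
equation and junction conditions are therefore
\begin{equation}
a^2\nabla_\perp^2U+\partial_y(a^4\partial_yU)=-2m^2|\omega|^2-4a^{-2}|\bar\partial\omega|^2,
\qquad a^4\partial_yU=-m|\omega|^2\quad\text{at }y=0,\,y_0 .\label{Ueq}
\end{equation}

These have a solution whenever $\omega_0$ in Eq.~(\ref{omega}) is a polynomial in $\zeta$ and
$\bar\zeta$, with arbitrary dependence on $u$. Indeed,
$\hat U=U+m\int_0^ya^{-4}|\omega|^2dy$ obeys Neumann conditions and an equation
$(\nabla_\perp^2-{\cal O})\hat U=\Sigma$, where ${\cal O}=-a^{-2}\partial_ya^4\partial_y$ and
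$\Sigma$ is a polynomial in $\zeta,\bar\zeta$. Split $\Sigma$ into its $y$-average $\Sigma_0$,
with weight $a^2$, and the remainder $\Sigma_1$, on which ${\cal O}$ is invertible. Then
\begin{equation}
\hat U=U_0-\sum_{n\ge0}{\cal O}^{-n-1}\nabla_\perp^{2n}\Sigma_1 ,
\end{equation}
where $U_0$ is any polynomial with $\nabla_\perp^2U_0=\Sigma_0$, and the sum terminates.

The simplest case is $\omega_0=A_0(u)+A_1(u)\zeta+A_2(u)\bar\zeta$. We put
\begin{equation}
U=-\frac12\rho(u)|\zeta|^2-\frac38(a^{-16}-1)|\omega_0|^2+\varphi(u,y),\qquad \varphi(u,0)=0 .
\end{equation}
The metric of $D_+$ is then a plane wave with $G_{uu}(h)=\rho$. Eqs.~(\ref{Ueq}) become
\begin{equation}
\partial_y(a^4\partial_y\varphi)=2\rho a^2+\frac32(a^{-14}-a^2)\bigl(|A_1|^2+|A_2|^2\bigr)
-4a^{-14}|A_2|^2 ,
\end{equation}
with $\partial_y\varphi=0$ on both branes. A solution exists if and only if the right-hand side
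integrates to zero between the branes, which gives
\begin{equation}
(1-a_0^2)\,G_{uu}(h)=4(\alpha-\beta)|A_2|^2-4\beta|A_1|^2 .\label{wave}
\end{equation}
This holds for any amplitude, wave profile and brane separation. For these fields
$t_{uu}=4|A_2|^2$, $\Box T_{uu}=4(|A_1|^2+|A_2|^2)$, $\Box\cF=0$ and $V=0$. Hence
Eq.~(\ref{wave}) coincides with Eq.~(\ref{einstein}) and checks both $\alpha$ and $\beta$.

A uniform plane wave $A_0$ admits an exactly flat brane, however strong the wave is. The wave
$A_1$ satisfies the Maxwell equations and the assumption of Ref.~\cite{SHT}, yet it gives
$G_{uu}<0$. The wave $A_2$, which that assumption excludes, gives $G_{uu}>0$.

\section{Summary and discussion}
\label{sec:summary}

We derived the effective action (\ref{main}) of the Randall-Sundrum two D-brane model, with the
radion, the axion and all components of the three-forms retained. The field strength on the
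brane obeys the second order equation (\ref{Feq}) in place of the Maxwell equations, and it
sources gravity according to Eq.~(\ref{einstein}). The decoupling found earlier is a property
of the Maxwell fields within this larger set of solutions. Their source for the massless
graviton vanishes at all wavelengths at second order in the amplitude. At the next order in the
equation for $\cF$, only the null Maxwell fields remain solutions. The exact waves show,
without any expansion, that the gauge field curves the brane and that the curvature can have
either sign.

The difficulty of the tuned model is thus more serious than a missing coupling, since its
massless sector contains excitations of negative mass. Their sign does not depend on the brane
separation. We have shown their existence at second order in the amplitude and have not followed
their non-linear evolution.

Our analysis is classical and concerns the toy model with $Z_2$ symmetry and equal tension and
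charge. The effective action has the usual status of a truncated gradient expansion. In the full
type IIB reduction, the brane action solves the Hamilton-Jacobi equation for constant fields
\cite{ST}. We therefore expect the potential $V$ to be specific to the toy model, which lacks the
dilaton and the radius of $S^5$. The mode analysis of Sec.~\ref{sec:beyond} does not involve $V$.
Whether the negative mass modes survive when these scalars are restored is left for future work.

\end{document}
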